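\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ass}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\vs}{v^{\mathrm{s}}}
\newcommand{\vr}{v^{\mathrm{r}}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1:} #2\par\smallskip}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Patlak-Keller-Segel-Navier-Stokes system]{On the critical mass Patlak-Keller-Segel-Navier-Stokes system: infinite time aggregation and its exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
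We determine the large time behaviour of the Patlak-Keller-Segel-Navier-Stokes system in $\R^2$ at the critical mass $8\pi$. For all regular data with finite second moment and finite kinetic energy, without symmetry or smallness, the cells aggregate in infinite time along a single steady profile, which travels with their center of mass and shrinks like $(\ln t)^{-1/2}$. The fluid destroys the conservation of the second moment, on which the theory of the fluid-free equation rests. We prove that the second moment nevertheless has finite total variation and a strictly positive limit $M_\infty$, and that the maximal density is asymptotic to $64\pi M_\infty^{-1}\ln t$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This article concerns cells which attract one another through a chemical signal while suspended in a viscous incompressible fluid. The model is the Patlak-Keller-Segel-Navier-Stokes system (PKS-NS system for short) in $\R^2\times(0,\infty)$:
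\begin{equation}\label{sys}
\begin{cases}
\partial_t\rho+v\cdot\nabla\rho=\Delta\rho-\nabla\cdot(\rho\nabla c),\qquad c=-\frac1{2\pi}\ln|\cdot|*\rho,\\
\partial_tv+v\cdot\nabla v+\nabla p=\Delta v+\rho\nabla c,\qquad \nabla\cdot v=0,\\
\rho(\cdot,0)=\rho^0,\quad v(\cdot,0)=v^0 .
\end{cases}
\end{equation}
Here $\rho$ is the cell density, $c$ the concentration of the {\it chemoattractant}, and $v,p$ the velocity and the pressure of the fluid. The fluid carries the cells, and the cells push on the fluid with the force $\rho\nabla c$.

Without the fluid one obtains the classical equation of Patlak \cite{Pa} and Keller and Segel \cite{KS}, whose solutions are global exactly when their mass is at most $8\pi$ \cite{BDP,W}. At the {\it critical mass} $8\pi$ it has the steady states
\[
U_{\mu,z}(x)=\frac{8\mu^2}{(\mu^2+|x-z|^2)^2},\qquad \mu>0,\ z\in\R^2,
\]
which we call {\it bubbles}. Bubbles have infinite second moment. Blanchet, Carrillo and Masmoudi \cite{BCM} proved that critical solutions with finite second moment converge to a Dirac measure as $t\to\infty$, and Karmakar and Wolansky \cite{KW} proved this for multi-species systems. Solutions concentrating a bubble at the scale $(\ln t)^{-1/2}$ were constructed in \cite{GM,DDDMW}. Recently Buseghin and Collot \cite{BC} showed that every critical solution with finite second moment does so. In all these results the conservation of the second moment is what selects the behaviour.

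The system \eqref{sys} was introduced by Gong and He \cite{GH}, who proved global existence below the mass $8\pi$. Lai, Wei and Zhou \cite{LWZ} reached the critical mass; see \cite{WWZ,DWZ} for recent work on mass thresholds in chemotaxis-fluid systems. If $\rho$ and the vorticity are radial, the two equations decouple and the results above apply. In general they do not, even when $v^0=0$. Since incompressible flows are able to suppress chemotactic blow-up \cite{KX}, one may ask whether critical solutions of \eqref{sys} still aggregate. To our knowledge this question was open. We answer it, and we find the profile and the exact rate.

\subsection{Mathematical analysis of the PKS-NS system}
We make the following assumption throughout.

\begin{Ass}\label{ass}
$\rho^0\in H^3(\R^2)$ is non-negative, $\int\rho^0=8\pi$ and $\int|x|^2\rho^0<\infty$. The field $v^0\in H^3(\R^2;\R^2)$ is divergence free.
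\end{Ass}

The local theory is standard (see \cite{GH}). There is a unique maximal solution $(\rho,v)\in C([0,T^*);H^3)$ with $\rho\in C([0,T^*);L^1((1+|x|^2)dx))$. It has mass $8\pi$, and it is smooth with $\rho>0$ for $t>0$. If $\rho$ is bounded on a finite time interval, then $\rho\nabla c$ is bounded in $L^2$ and the usual two-dimensional energy estimates bound the $H^3$ norms. Hence $T^*<\infty$ forces $\rho$ to be unbounded.

We write $\bar g=\frac1{8\pi}\int\rho g\,dx$ for averages. In particular $\bar x(t)$ is the center of mass, and we set
\[
y=x-\bar x(t),\qquad M_k(t)=\int|y|^k\rho\,dx\quad(k=1,2).
\]
The solution has the following properties.
\begin{itemize}
\item Motion of the center of mass and of the second moment:
\begin{equation}\label{m2}
\frac{d\bar x}{dt}=\bar v,\qquad \frac{dM_2}{dt}=2\int\rho\,y\cdot(v-\bar v)\,dx .
\end{equation}
\item Free energy balance. Put $w=\nabla\ln\rho-\nabla c$ and
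\[
\F(\rho)=\int\rho\ln\rho-\frac12\int\rho c-8\pi(\ln8-1),\qquad \D=\int\rho|w|^2 .
\]
By the logarithmic HLS inequality \cite{CL1}, $\F\ge0$, and $\F$ vanishes on bubbles. We have $\int\rho w=0$, and $\int\rho\nabla c\cdot g=-\int\rho w\cdot g$ if $\nabla\cdot g=0$. Moreover
\begin{equation}\label{dF}
\frac{d\F}{dt}=-\D+\int\rho w\cdot v .
\end{equation}
\item Dissipation of the total energy $\E=\F+\frac12\|v\|_2^2$:
\begin{equation}\label{energy}
\E(t)+\int_0^t\big(\D+\|\nabla v\|_2^2\big)\,d\tau=\E(0).
\end{equation}
\item Scaling: $(R^2\rho,Rv)(Rx,R^2t)$ is again a solution. This leaves $\E$ and $\int\|\nabla v\|_2^2\,dt$ unchanged and divides $M_2$ by $R^2$.
\end{itemize}

\subsection{Our approach and the main difficulties}
We start from the idea of \cite{KW}, which has its roots in \cite{BCM}. At the critical mass, a bound on the free energy leaves two alternatives: either nothing concentrates, or the whole mass goes to one point. The second moment then decides between them, provided one proves that it cannot escape to spatial infinity. We use this argument on bounded time intervals in section \ref{s:global}, and in a quantitative form, at a radius growing almost like $\sqrt t$, in section \ref{s:rate}.

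The obstacle is that $M_2$ is not conserved. From \eqref{m2} and \eqref{energy} one only gets $M_2=o(t)$, which is compatible with the spreading of the cells. There are three difficulties.

First, we need a relaxation mechanism which the fluid cannot disturb. Blanchet, Carlen and Carrillo \cite{BCC} discovered a second Lyapunov functional for the fluid-free equation. It involves $\int\sqrt\rho$, and its dissipation is the deficit in a sharp Gagliardo-Nirenberg inequality. Carlen and Figalli \cite{CF} combined this with stability estimates to obtain rates of convergence. That functional is infinite for our data. We replace it by $\int\beta(\rho)$, where $\beta$ is a square root modified at small densities. This quantity is invariant under incompressible transport, and it shows that $\F$ is small on average in time.

Secondly, the energy does not make $v$ smooth at the scale of the bubble. On each interval $[T,2T]$ we therefore compare $v$ with an unforced Navier-Stokes flow, started at a well chosen earlier time. The squared $L^2$ distance between the two is at most of order $T^{-1}$, up to logarithms.

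Thirdly, even the unforced flow may change $\ln M_2$ on $[T,2T]$ by an amount $a_T$ which is only square summable over dyadic $T$. However, an incompressible flow has no flux through circles, so it does not act on the radial part of $\rho$. What remains is, apart from a summable contribution of the data, a fraction of order $\ln\ln T/\ln T$ of the second moment. This sequence is also square summable, and the Cauchy-Schwarz inequality closes the estimate.

\subsection{Main results}
The first theorem replaces the conservation law.

\begin{Th}\label{main1}
Under Assumption \ref{ass} the solution of \eqref{sys} is global, and
\[
\int_0^\infty\Big|\frac{dM_2}{dt}\Big|\,dt<\infty,\qquad M_\infty:=\lim_{t\to\infty}M_2(t)\in(0,\infty).
\]
Moreover, there are absolute constants $\varepsilon_*,C>0$ such that $\E(0)\le\varepsilon_*$ implies $|M_2(t)/M_2(0)-1|\le C\E(0)^{1/26}$ for all $t\geq0$.
\end{Th}

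Global existence at the critical mass is due to \cite{LWZ}. We include a proof in our class of solutions because it follows quickly from the other estimates. The second theorem describes the aggregation.

\begin{Th}\label{main2}
Let Assumption \ref{ass} hold and put $\lambda(t)=\big(\frac{M_\infty}{8\pi\ln t}\big)^{1/2}$. Then, as $t\to\infty$,
\begin{itemize}
\item[(a)] $\|\rho(t)-U_{\lambda(t),\bar x(t)}\|_1\to0$. In particular $\rho(\cdot+\bar x(t),t)\to8\pi\delta_0$ in the weak* sense of measures;
\item[(b)] $\displaystyle\frac{\|\rho(t)\|_\infty}{\ln t}\to\frac{64\pi}{M_\infty}$;
\item[(c)] $\F(\rho(t))=O\big(t^{-1}(\ln t)^{3/2}\big)$ and $\|v(t)\|_2\to0$.
\end{itemize}
\end{Th}

\begin{Rem}
The law for $\lambda$ is that of \cite{BC}, with $M_\infty$ in place of the initial second moment. For the fluid-free equation, \cite{BC} also gives finer bounds on the remainder than ours. We assume no decay of $v^0$ at infinity beyond square integrability, and we do not claim that $\bar x(t)$ converges. The finiteness of the second moment cannot be dropped, since $(U_{\mu,z},0)$ is a steady state of \eqref{sys}.
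\end{Rem}

Section \ref{s:prelim} collects the functional inequalities, and section \ref{s:moment} the moment identities. In section \ref{s:relax} we prove the relaxation estimate. Section \ref{s:apriori} contains the a priori bound on the second moment. Theorems \ref{main1} and \ref{main2} are proved in sections \ref{s:global} and \ref{s:rate}. The proofs of two stability inequalities are postponed to the appendix.

\section{Notations and Preliminaries}\label{s:prelim}

Integrals without a domain are taken over $\R^2$. We fix $E_0\geq\E(0)$. Up to the end of section \ref{s:apriori}, constants $C$ depend only on $E_0$. In this section $\rho\ge0$ is a bounded density with mass $8\pi$, finite second moment and $\F=\F(\rho)\le E_0$.

\subsection{Properties of the free energy}
For a bubble $U$ we put
\[
\HH(\rho|U)=\int\Big(\rho\ln\frac\rho U-\rho+U\Big),\qquad h=\|\sqrt\rho-\sqrt U\|_2 .
\]
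Recall that $h^2\le\HH(\rho|U)$ and $\|\rho-U\|_1\le2\sqrt{8\pi}\,h$.

\begin{Lem}\label{hls}
For every bubble $U$ we have $\F\le\HH(\rho|U)$. There is a bubble $U$ with $\HH(\rho|U)\le3\F$.
\end{Lem}

We fix such a bubble and call it {\it the bubble of $\rho$}. The lemma is a quantitative form of the alternative in \cite{KW}. Indeed, Young's inequality
\begin{equation}\label{young}
st\le\big[(1+s)\ln(1+s)-s\big]+\big[e^t-1-t\big],\qquad s,t\ge0,
\end{equation}
with $s=(\rho/U-1)_+$ gives, for the bubble of $\rho$, every Borel set $S$ and every $N>0$,
\begin{equation}\label{sets}
N\int_S\rho\le3E_0+e^N\int_SU .
\end{equation}
So $\rho$ concentrates entirely if $U$ does, and it is equi-integrable otherwise.

We also need the sharp inequality $\pi\int f^6\le\int|\nabla f|^2\int f^4$ of Del Pino and Dolbeault \cite{DD}, with a remainder.

\begin{Lem}\label{gns}
Let $0\le f\in H^1(\R^2)$, $f\neq0$, and put $A=\int|\nabla f|^2$, $m=\int f^4$, $b=\int f^6$. There is a bubble $U$ such that
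\[
\Big\|\frac{f^2}{\sqrt m}-\sqrt{\frac U{8\pi}}\Big\|_2^2\le C\Big(1-\frac{\pi b}{mA}\Big).
\]
\end{Lem}

Both lemmas are proved in the appendix.

\subsection{Velocity fields and the cell density}

\begin{Lem}\label{vel}
Let $U$ be the bubble of $\rho$ and $g\in H^1(\R^2;\R^2)$. Then
\begin{gather*}
\int\rho|g-\bar g|^2\le C\|\nabla g\|_2^2,\qquad\int U|g-\bar g|^6\le C\|\nabla g\|_2^6,\\
\int(\rho-U)_+|g-\bar g|^2\le C\F^{1/2}\|\nabla g\|_2^2 .
\end{gather*}
\end{Lem}

\begin{proof}
Let $\|\nabla g\|_2=1$ and $g_U=\frac1{8\pi}\int Ug$. A stereographic projection maps $U\,dx$ to a multiple of the area measure of $S^2$ and preserves the Dirichlet integral. So the Moser-Trudinger inequality \cite{Mo} gives $\int U\exp(\kappa|g-g_U|^2)\le C$ for an absolute $\kappa>0$. Apply \eqref{young} with $s=(\rho/U-1)_+$ and $t=\theta\kappa|g-g_U|^2$, where $0<\theta\le1$:
\[
\theta\kappa\int(\rho-U)_+|g-g_U|^2\le3\F+C\theta^2 .
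\]
The choice $\theta=\min(1,\F^{1/2})$ gives the last inequality with $g_U$ in place of $\bar g$. Since $\rho\le U+(\rho-U)_+$, we get $\int\rho|g-g_U|^2\le C$, and hence $|\bar g-g_U|\le C$. As $\|\rho-U\|_1\le C\F^{1/2}$, all three inequalities follow.
\end{proof}

\subsection{The parameters of a nearby bubble}
We truncate the second moment by the functions
\[
\phi_s(r)=4s\big(1-e^{-r^2/4s}\big)\le\min(r^2,4s),\qquad s>0,
\]
which increase to $r^2$ as $s\to\infty$. Put $Q(s)=\int\phi_s(|y|)\rho$ and $q(\mu,s)=\int\phi_s(|x|)U_{\mu,0}$. Splitting the last integral at $|x|^2=s$, we find
\begin{equation}\label{q}
q(\mu,s)=8\pi\mu^2\big(\ln(s/\mu^2)+O(1)\big)\qquad\text{for }\mu^2\le s .
\end{equation}

\begin{Lem}\label{param}
Assume $M_2\le2$. Let $U=U_{\mu,z}$ be any bubble with $2\sqrt{8\pi}\,h\le\pi$, and put $\zeta=|z-\bar x|$. Then $\mu,\zeta\le1$ and
\begin{gather}
\int U|y|^{3/2}\le C(\mu+\zeta)^{3/2},\qquad \zeta+\int|\rho-U||y|\le Ch^{1/3},\label{p1}\\
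\big|Q(s)^{1/2}-q(\mu,s)^{1/2}\big|\le C(\sqrt s\,h+\zeta).\label{p2}
\end{gather}
\end{Lem}

\begin{proof}
The mass of $\rho$ outside $B(\bar x,1)$ is at most $2$, so $U$ has mass at least $6\pi$ in this ball. The mass of $U$ in any unit ball is at most $8\pi/(1+\mu^2)$, and it is at most $4\pi$ if the ball does not contain $z$. Hence $\mu,\zeta\le1$. The first bound in \eqref{p1} follows by scaling. By H\"older's inequality,
\[
\int|\rho-U||y|\le\|\rho-U\|_1^{1/3}\Big(\int(\rho+U)|y|^{3/2}\Big)^{2/3}\le Ch^{1/3},
\]
and $8\pi(z-\bar x)=\int(U-\rho)y$. Finally, $\sqrt{\phi_s}$ is bounded by $2\sqrt s$ and is $1$-Lipschitz. So \eqref{p2} follows from the triangle inequality in $L^2$.
\end{proof}

\section{The radial flux and moment identities}\label{s:moment}

We return to the solution and write $Q(t,s)$ for the truncated second moment of $\rho(t)$. The fluid enters all our moment identities through the {\it radial flux}
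\[
j(r,t)=\int_{|y|=r}\rho\,(v-\bar v)\cdot\frac yr\,dS,\qquad G(t)=\int_0^\infty r|j(r,t)|\,dr .
\]
By \eqref{m2} and Lemma \ref{vel},
\begin{equation}\label{G}
M_2'=2\int_0^\infty rj\,dr,\qquad|M_2'|\le2G,\qquad G\le CM_2^{1/2}\|\nabla v\|_2 .
\end{equation}
The next lemma is a version of the Gaussian monotonicity computation of Wei \cite{W}. Its point is that the error involves only the {\it first} moment, which is finite for a bubble.

\begin{Lem}\label{gauss}
Let $0\le t_1\le t<T^*$, $s>0$ and $\sigma=s+t-\tau$. Then
\[
\Big|Q(t,s)-Q(t_1,s+t-t_1)-\int_{t_1}^t\!\int_0^\infty\phi_\sigma'(r)j(r,\tau)\,dr\,d\tau\Big|\le C\int_{t_1}^t\frac{M_1(\tau)^2}{\sigma}\,d\tau .
\]
Consequently, the tail $Z(t,s)=M_2(t)-Q(t,s)\ge0$ satisfies
\begin{equation}\label{Z}
Z(t,s)\le Z(t_1,s+t-t_1)+C\int_{t_1}^t\frac{M_1(\tau)^2}{s+t-\tau}\,d\tau+2\int_{t_1}^tG\,d\tau .
\end{equation}
\end{Lem}

\begin{proof}
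Let $e=e^{-|y|^2/4\sigma}$ and $e'=e^{-|y'|^2/4\sigma}$. Then $\nabla\phi_\sigma=2ye$ and $\Delta\phi_\sigma-\partial_\sigma\phi_\sigma=8e-4$, while
\[
2(ye-y'e')\cdot(y-y')=|y-y'|^2(e+e')+(|y|^2-|y'|^2)(e-e').
\]
We test the equation with $\phi_\sigma(|y|)$, symmetrize the interaction term and use $\int\rho=8\pi$. This gives
\begin{gather*}
\frac d{d\tau}\int\phi_\sigma\rho=\int_0^\infty\phi_\sigma'j\,dr+\frac1{4\pi}\iint K\rho(x)\rho(x')\,dx\,dx',\\
K=e+e'-2+\frac{(|y|^2-|y'|^2)(e'-e)}{|y-y'|^2}.
\end{gather*}
It suffices to show that $|K|\le C|y||y'|/\sigma$. By scaling and symmetry let $\sigma=1/4$ and $|y'|\le|y|$, so that $0\le e'-e\le|y|^2-|y'|^2$. If $|y|\le2|y'|$, then
\[
|K|\le|y|^2+|y'|^2+(|y|+|y'|)^2\le C|y||y'| .
\]
If $|y|>2|y'|$, then $(|y|^2-|y'|^2)/|y-y'|^2=1+O(|y'|/|y|)$, and so
\[
K=-2(1-e')+O(|y'|/|y|)(e'-e)=O(|y||y'|).
\]
Finally, \eqref{Z} follows from \eqref{G} and $0\le2r-\phi_\sigma'(r)\le2r$.
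\end{proof}

\section{Relaxation of the free energy in an incompressible flow}\label{s:relax}

The proof of the next estimate uses only that $\nabla\cdot v=0$ and $\F\le E_0$.

\begin{Prop}\label{relax}
Let $I\subset[0,T^*)$ be an interval of length $T\ge3$ on which $M_2\le2$. Then
\[
\int_I\F(\rho(t))\,dt\le C(\ln T)^{3/2}.
\]
\end{Prop}

\begin{proof}
Put $\eta=T^{-2}$, $\gamma(s)=\min(s^{1/4},\eta^{-3/4}s)$ and $f=\gamma(\rho)\in H^1$. Let $A,m,b$ be as in Lemma \ref{gns}, and let $\J=8A-b$. Since $f^4\le\rho$, we have $m\le8\pi$, and therefore $\J\ge0$.

\step{1}{$\int_I\J\,dt\le C\sqrt{\ln T}$.}
Define $\beta(0)=0$, $\beta'(s)=4\int_s^\infty(\gamma')^2$ and $B(s)=4\int_0^s\sigma\gamma'(\sigma)^2d\sigma$. For $s\ge\eta$ we have $\beta'(s)=\frac12s^{-1/2}$ and $B(s)=\frac12\sqrt s+\frac32\sqrt\eta$. For $s\le\eta$ we have $\beta'(s)\le\frac92\eta^{-1/2}$ and $B(s)\le2\sqrt\eta$. Thus
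\[
0\le\beta(s)\le C\min(\sqrt s,Ts),\qquad sB(s)\le\tfrac12\gamma(s)^6+2s/T .
\]
The transport term does not contribute to the derivative of $\int\beta(\rho)$. Using $-\Delta c=\rho$, we obtain
\[
\frac d{dt}\int\beta(\rho)=4\int|\nabla f|^2-\int\rho B(\rho)\ge\frac12\J-\frac{16\pi}T .
\]
The claim follows, because at all times in $I$
\[
\int\beta(\rho)\le C\Big(\int(1+|y|^2)\rho\Big)^{1/2}\Big(\int_{|y|^2<T}\frac{dx}{1+|y|^2}\Big)^{1/2}+CT\int_{|y|^2>T}\rho\le C\sqrt{\ln T}.
\]

\step{2}{A bubble close to $\rho(t)$.}
Fix $t\in I$. We have $8\pi-m\le\int_{\{\rho<\eta\}}\rho\le\pi T\eta+2/T\le2$. So $f^4$ has mass at least $6\pi$ in $B(\bar x,1)$, and H\"older's inequality gives $8A\ge b\ge C^{-1}$. Next,
\[
\frac\J A=\frac{8\pi-m}\pi+\frac m\pi\Big(1-\frac{\pi b}{mA}\Big),
\]
where both terms are non-negative, and $\|\sqrt\rho-f^2\|_2^2\le8\pi-m$. Hence the bubble $U=U_{\mu,z}$ of Lemma \ref{gns} satisfies
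\begin{equation}\label{hJ}
h^2=\|\sqrt\rho-\sqrt U\|_2^2\le C\J/A .
\end{equation}

\step{3}{$\F\le C\J\ln T+C/T$.}
Let $\kappa_0\in(0,1)$ be a small absolute constant. If $\J\ge\kappa_0A$, then $\F\le E_0\le C\J$. Suppose that $\J<\kappa_0A$. Then $b\ge7A$, $h$ is small, and $\mu,\zeta\le1$ by Lemma \ref{param}. The density $\rho$ has mass at least $3\pi$ in $B(z,\mu)$, so
\[
(C\mu)^{-1}\le\int\rho^{3/2}\le b+8\pi\sqrt\eta\le CA .
\]
Conversely, let $k=\|U\|_\infty^{1/4}=(8/\mu^2)^{1/4}$. Then $(f-k)_+^2\le(\sqrt\rho-\sqrt U)_+$ and $f^6\le4k^2f^4+64(f-k)_+^6$. The Gagliardo-Nirenberg inequality for $(f-k)_+$ gives
\[
7A\le b\le32\pi k^2+\tfrac{64}\pi Ah^2,
\]
so $A\le C/\mu$. We conclude that $\int\rho^{3/2}\le C/\mu$ and, by \eqref{hJ}, that $h^2\le C\mu\J$. Since $U^{-1/2}=(\mu^2+|x-z|^2)/(\sqrt8\mu)$, we also get
\[
\int\rho^{5/4}U^{-1/4}\le\Big(\int\rho^{3/2}\Big)^{1/2}\Big(\int\rho\,U^{-1/2}\Big)^{1/2}\le\frac C\mu .
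\]
Put $N=8\ln(2T/\mu)$. Where $\rho\le e^NU$, the integrand of $\HH(\rho|U)$ is at most $CN(\sqrt\rho-\sqrt U)^2$. Elsewhere it is at most $\rho\ln(\rho/U)\le8e^{-N/8}\rho^{5/4}U^{-1/4}$. By Lemma \ref{hls},
\[
\F\le\HH(\rho|U)\le CN\mu\J+C/T\le C\J\ln T+C/T .
\]
Integrating over $I$ and using step 1 finishes the proof.
\end{proof}

\section{A priori Estimates}\label{s:apriori}

This section is devoted to the following result.

\begin{Th}\label{apriori}
There is $a_*=a_*(E_0)>0$ with the following property. Assume that $M_2(0)=1$ and $\int_0^{T^*}\|\nabla v\|_2^2\,dt\le a^2$ for some $a\in(0,a_*]$. Then
\[
\int_0^{T^*}G\,dt\le Ca^{1/13},\qquad|M_2(t)-1|\le Ca^{1/13}\le\tfrac12\quad\text{on }[0,T^*).
\]
\end{Th}

We argue by continuity. Fix $t^\sharp<T^*$ such that $M_2\le2$ on $[0,t^\sharp]$. Let $T_0=1/a$, which is as large as we wish. In this section $T$ runs over the numbers $2^iT_0\le t^\sharp$, $i=0,1,\dots$, and
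\[
\ell=\ln T,\qquad s_T=\frac T{\ell^4},\qquad I_T=[T,2T]\cap[0,t^\sharp],\qquad a_T^2=\int_{T/2}^{\min(2T,t^\sharp)}\|\nabla v\|_2^2\,dt .
\]
Note that $\sum_Ta_T^2\le2a^2$.

\subsection{Splitting of the velocity}

\begin{Lem}\label{split}
On $I_T$ we can write $v=\vs+\vr$, with both fields divergence free and in $H^1$, so that
\begin{gather}
|\vs(x,t)-\vs(x',t)|\le k(t)\min\big(|x-x'|,T^{1/4}|x-x'|^{1/2}\big),\qquad\int_{I_T}k\,dt\le Ca_T,\label{vs}\\
\sup_{I_T}\F+\int_{I_T}\|\nabla\vr\|_2^2\,dt\le C\frac{\ell^{3/2}}T .\label{vr}
\end{gather}
\end{Lem}

\begin{proof}
By Proposition \ref{relax} and Chebyshev's inequality there is $t_0\in[T/2,3T/4]$ with
\[
\F(\rho(t_0))\le C\ell^{3/2}/T,\qquad\|\nabla v(t_0)\|_2^2\le Ca_T^2/T .
\]
Let $\vs$ be the global solution of the unforced Navier-Stokes equations with $\vs(t_0)=v(t_0)$, and let $\omega$ be its vorticity. We use the time variable $\tau=t-t_0\in[0,2T]$.

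\step{1}{The unforced flow.}
The enstrophy identity gives $\|\omega\|_2^2+2\int_0^\tau\|\nabla\omega\|_2^2\le Ca_T^2/T$. By Ladyzhenskaya's inequality,
\[
\frac d{d\tau}\|\nabla\omega\|_2^2+\|\Delta\omega\|_2^2\le C\|\omega\|_2^2\|\nabla\omega\|_2^2 .
\]
We multiply by $\tau$, use $\tau\|\omega\|_2^2\le C$ and integrate:
\[
\sup_{\tau\le 2T}\tau\|\nabla\omega\|_2^2+\int_0^{2T}\tau\|\Delta\omega\|_2^2\,d\tau\le Ca_T^2/T .
\]
Agmon's inequality $\|\nabla\vs\|_\infty^2\le C\|\omega\|_2\|\Delta\omega\|_2$ now yields
\begin{equation}\label{lip}
\int_{\tau_1}^{2T}\|\nabla\vs\|_\infty^2\,d\tau\le C\frac{a_T^2}T\Big(\ln\frac{2T}{\tau_1}\Big)^{1/2},\qquad0<\tau_1\le T .
\end{equation}
On $I_T$ we have $\tau\ge T/4$. There, by Morrey's inequality, the $C^{1/2}$ seminorm of $\vs$ is at most $C\|\omega\|_2^{1/2}\|\nabla\omega\|_2^{1/2}\le Ca_TT^{-3/4}$. So \eqref{vs} holds with $k=\|\nabla\vs\|_\infty+Ca_T/T$.

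\step{2}{The relative energy.}
The difference $\vr=v-\vs$ vanishes at $t_0$ and solves
\[
\partial_t\vr+v\cdot\nabla\vr+\vr\cdot\nabla\vs+\nabla\tilde p=\Delta\vr+\rho\nabla c .
\]
Put $\tilde\E=\F+\frac12\|\vr\|_2^2$. Using \eqref{dF} and $\int\rho w=0$, we find
\begin{align*}
\frac{d\tilde\E}{dt}+\D+\|\nabla\vr\|_2^2&=\int\rho w\cdot(\vs-\overline{\vs})-\int(\vr\cdot\nabla\vs)\cdot\vr\\
&\le\D+\int\rho|\vs-\overline{\vs}|^2+\frac12\|\nabla\vr\|_2^2+C\|\omega\|_2^2\,\tilde\E .
\end{align*}
For $\tau\le1$, Lemma \ref{vel} gives $\int\rho|\vs-\overline{\vs}|^2\le C\|\omega\|_2^2\le C/T$. For $\tau\ge1$ we bound this term by $M_2\|\nabla\vs\|_\infty^2$ and use \eqref{lip}. Its time integral is thus at most $C\sqrt\ell/T$. Since $\int_0^{2T}\|\omega\|_2^2\le C$, Gronwall's lemma gives \eqref{vr}.
\end{proof}

For $t\in I_T$, let $U=U_{\mu,z}$ be the bubble of $\rho(t)$. By \eqref{vr}, Lemma \ref{param} applies if $a_*$ is small, and
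\begin{equation}\label{c1}
h\le C\ell^{3/4}T^{-1/2},\qquad\zeta\le CT^{-1/7},\qquad\big|Q(t,s_T)^{1/2}-q(\mu,s_T)^{1/2}\big|\le C/\ell .
\end{equation}
As $Q\le2$, \eqref{q} shows that $\mu^2\le C/\ell$. By \eqref{p1}, $M_1\le C(\mu+h^{1/3})$. Therefore
\begin{equation}\label{c2}
\mu(t)^2+M_1(t)^2\le\frac C{\ln t}\qquad\text{for }T_0\le t\le t^\sharp .
\end{equation}
It follows that, for $T\ge2T_0$ and $t\in I_T$,
\begin{equation}\label{err}
\int_0^t\frac{M_1(\tau)^2}{s_T+t-\tau}\,d\tau\le C\epsilon_T,\qquad\epsilon_T:=\frac{\ln\ell}\ell+\frac{T_0}T .
\end{equation}
To see this, use $M_1^2\le C$ for $\tau\le\max(T_0,\sqrt T)$, where $t-\tau\ge T/2$, and use \eqref{c2} afterwards. Observe that $\sum_T\epsilon_T^2\le C$.

\subsection{Estimate of the radial flux}
Let $r_T^2=8s_T$ and
\[
Y_T=\sup_{t\in I_T}\int_{|y|>r_T}\min\big(|y|^2,T^{1/4}|y|^{3/2}\big)\rho\,dx .
\]

\begin{Lem}\label{flux}
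$\displaystyle\int_{I_T}G\,dt\le Ca_T\big(\ell^{-1}+Y_T\big)+CT^{-1/13}$.
\end{Lem}

\begin{proof}
Fix $t\in I_T$. Let $G[g]$ be defined like $G$, with $g$ in place of $v-\bar v$. A divergence free field has zero flux through every circle. So for such a field, and for any function $\varrho$ of $|y|$,
\begin{equation}\label{cancel}
G[g]\le\int|\rho-\varrho||y||g| .
\end{equation}
We write $v-\bar v=g_0+g_1+g_2$, where
\[
g_0=\vs(\bar x)-\overline{\vs},\qquad g_1=\vs-\vs(\bar x),\qquad g_2=\vr-\overline{\vr}.
\]
Let $\varrho=U_{\mu,\bar x}$ if $\zeta\le\mu$, and $\varrho=0$ otherwise. Since $|\nabla\ln U|\le2/\mu$, in both cases
\begin{equation}\label{shift}
|U-\varrho|\le C\frac\zeta{\mu+\zeta}\,U .
\end{equation}

\noindent{\it The field $g_0$.} It is constant in space and $|g_0|\le Ck$. By \eqref{p1} and \eqref{shift}, $G[g_0]\le Ckh^{1/3}\le Ck/\ell$.

\smallskip\noindent{\it The field $g_1$.} We use \eqref{cancel} with $\varrho\mathbf 1_{\{|y|<r_T\}}$. By \eqref{vs},
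\[
G[g_1]\le k\int_{|y|<r_T}|\rho-\varrho||y|^2+kY_T .
\]
We have $r_Th\le C\ell^{-5/4}$, and so $\int_{|y|<r_T}U|y|^2\le2M_2+2r_T^2h^2\le C$. The Cauchy-Schwarz inequality then gives $\int_{|y|<r_T}|\rho-U||y|^2\le Cr_Th$. Moreover, direct integration shows that
\[
\int_{|y|<r_T}U|y|^2\le C\big(\zeta^2+\mu^2\ln(e+r_T/\mu)\big)\le C(\mu+\zeta)\ell,
\]
so $\int_{|y|<r_T}|U-\varrho||y|^2\le C\zeta\ell$ by \eqref{shift}. Hence $G[g_1]\le Ck(\ell^{-1}+Y_T)$.

\smallskip\noindent{\it The field $g_2$.} Lemma \ref{vel}, \eqref{p1}, \eqref{shift} and H\"older's inequality give
\begin{align*}
\int(\rho-U)_+|y||g_2|&\le M_2^{1/2}\Big(\int(\rho-U)_+|g_2|^2\Big)^{1/2}\le C\F^{1/4}\|\nabla\vr\|_2,\\
\int(U-\rho)_+|y||g_2|&\le\Big(\int U|y|^{3/2}\Big)^{2/3}\|\rho-U\|_1^{1/6}\Big(\int U|g_2|^6\Big)^{1/6}\le C\F^{1/12}\|\nabla\vr\|_2,\\
\int|U-\varrho||y||g_2|&\le C\zeta\|\nabla\vr\|_2\le C\F^{1/6}\|\nabla\vr\|_2 .
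\end{align*}
By \eqref{vr}, $\int_{I_T}G[g_2]\,dt\le C(\ell^{3/2}/T)^{1/12}\ell^{3/4}\le CT^{-1/13}$. We add the three estimates and use $\int_{I_T}k\le Ca_T$.
\end{proof}

\subsection{Estimate of the tail}
Put $\vartheta(\xi)=\min(\xi,\xi^{-1/4})$ and
\[
\theta_T(r,\tau)=\vartheta(r^2/T)+\mathbf 1_{[T/2,2T]}(\tau).
\]
As $T$ is dyadic, $\sum_T\theta_T(r,\tau)\le C$ for all $r$ and $\tau$.

\begin{Lem}\label{tail}
$\displaystyle Y_T\le C\epsilon_T+C\int\vartheta(|y|^2/T)|y|^2\rho^0\,dx+C\int_0^{t^\sharp}\!\!\int_0^\infty\theta_T\,r|j|\,dr\,d\tau$.
\end{Lem}

\begin{proof}
If $T=T_0$, then $Y_T\le2\le2\epsilon_T$. Let $T\ge2T_0$. For $0\le\sigma\le2T$ consider the sum of non-negative terms
\[
\Psi(r,\sigma)=\sum_{i=0}^\infty2^{-i/4}\big(\phi_{2^iT+\sigma}(r)-\phi_{s_T+\sigma}(r)\big).
\]
If $r>r_T$ and $2^iT\ge r^2$, then $\phi_{2^iT}(r)\ge\frac78r^2$ and $\phi_{s_T}(r)\le\frac12r^2$. Keeping only the smallest such $i\ge0$, we get
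\begin{equation}\label{low}
\Psi(r,0)\ge C^{-1}\min\big(r^2,T^{1/4}r^{3/2}\big)\qquad\text{for }r>r_T .
\end{equation}
For $s>s'$ we have $0\le\phi_s'(r)-\phi_{s'}'(r)\le2r\min(e^{-r^2/4s},r^2/4s')$. Summing over $i$,
\[
0\le\partial_r\Psi(r,\sigma)\le Cr\min\big(1,(T/r^2)^{1/4},r^2/\sigma\big).
\]
In particular, for $t\in I_T$ and $0\le\tau\le t$,
\[
0\le\partial_r\Psi(r,t-\tau)\le Cr\,\theta_T(r,\tau),\qquad\Psi(r,t)\le Cr^2\vartheta(r^2/T).
\]
We apply Lemma \ref{gauss} with $t_1=0$ to each function $\phi$ in the sum. All the errors are bounded by \eqref{err}, so
\[
\int\Psi(|y|,0)\rho(t)\le\int\Psi(|y|,t)\rho^0+C\epsilon_T+\int_0^t\!\int_0^\infty\partial_r\Psi(r,t-\tau)|j|\,dr\,d\tau .
\]
Together with \eqref{low} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Let $\Gamma=\int_0^{t^\sharp}G\,dt$, which is finite by \eqref{G}. The same inequality shows that the times $t\le T_0$ contribute at most $Ca\sqrt{T_0}=C\sqrt a$ to $\Gamma$. For the later times we sum Lemma \ref{flux} over $T$ and insert Lemma \ref{tail}. Using $a_T\le a$, $\sum_T\theta_T\le C$ and $M_2(0)=1$, we obtain
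\[
\Gamma\le C\sqrt a+CT_0^{-1/13}+C\Big(\sum_Ta_T^2\Big)^{1/2}\Big(\sum_T\epsilon_T^2\Big)^{1/2}+Ca+Ca\Gamma .
\]
For small $a_*$ the last term is absorbed, and $\Gamma\le Ca^{1/13}$. By \eqref{G}, $|M_2-1|\le Ca^{1/13}\le\frac12$ on $[0,t^\sharp]$. Thus $M_2$ never reaches the value $2$, and $t^\sharp<T^*$ is arbitrary.
\end{proof}

\section{Global in time existence and the limit of the second moment}\label{s:global}

From now on constants may depend on the solution. We need an upper bound for the density which does not involve the flow.

\begin{Lem}\label{linf}
Let $\Lambda(t)=\sup_{[0,t]}\|\rho\|_\infty$. For $0<\tau\le t<T^*$ and $K\ge0$,
\[
\|\rho(t)\|_\infty\le K+\frac{C_1}\tau\big\|(\rho(t-\tau)-K)_+\big\|_1+\tau\Lambda(t)^2,
\]
where $C_1$ is an absolute constant.
\end{Lem}

\begin{proof}
Let $\mathcal L=\partial_t+(v+\nabla c)\cdot\nabla-\Delta$, so that $\mathcal L\rho=\rho^2$. Let $u$ solve $\mathcal Lu=0$ with $u(t-\tau)=(\rho(t-\tau)-K)_+$. The maximum principle gives $\rho(t)\le K+u(t)+\tau\Lambda(t)^2$. Since $\nabla\cdot(v+\nabla c)=-\rho\le0$, we have
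\[
\frac d{dt}\int u^p\le-\frac{4(p-1)}p\int|\nabla u^{p/2}|^2\qquad\text{for all }p\ge1 .
\]
By the Nash-Moser argument (see \cite{CL2}), these inequalities imply $\|u(t)\|_\infty\le C_1\tau^{-1}\|u(t-\tau)\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]\mbox{}

\step{1}{The second moment has a positive limit as $t\to T^*$.}
By \eqref{energy} there is $t_*<T^*$ with $\int_{t_*}^{T^*}\|\nabla v\|_2^2\le a_*^2$. We move the origin of time to $t_*$ and rescale so that the second moment equals $1$ at that time. Theorem \ref{apriori} applies. In the original variables it shows that $\int_0^{T^*}G<\infty$. By \eqref{G}, $M_2$ has finite total variation, and its limit $M_\infty$ at $T^*$ is at least $M_2(t_*)/2>0$. If $\E(0)$ is small, we may take $E_0=1$, $t_*=0$ and $a=\E(0)^{1/2}$, which gives the last assertion of the theorem.

It remains to exclude $T^*<\infty$. Assume this, and let $U_{\mu(t),z(t)}$ be the bubble of $\rho(t)$.

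\step{2}{$\liminf_{t\to T^*}\mu(t)>0$.}
We follow the argument of \cite{KW}. By \eqref{Z}, for $t_1\le t<T^*$,
\[
Z(t,s)\le Z(t_1,s)+\frac{CT^*}s+2\int_{t_1}^{T^*}G .
\]
We fix $t_1$ close to $T^*$ and then $s$ large, so that the right hand side is at most $M_\infty/2$. Then $Q(t,s)\ge M_\infty/4$ for $t$ close to $T^*$.

Suppose that $\mu(t_n)\to0$ for some $t_n\to T^*$. By \eqref{sets}, the mass of $\rho(t_n)$ outside $B(z(t_n),r)$ tends to $0$ for every $r>0$. As $M_2$ is bounded, this implies $z(t_n)-\bar x(t_n)\to0$. Since $\phi_s$ is bounded, continuous and vanishes at $0$, we get $Q(t_n,s)\to0$, a contradiction.

\step{3}{The density is bounded.}
By step 2, the bubbles are uniformly bounded for $t$ close to $T^*$. Apply \eqref{sets} to the set $S=\{\rho>K\}$, whose area is at most $8\pi/K$. This gives a $K$ such that $\|(\rho(t)-K)_+\|_1\le1/(16C_1)$ for all such $t$. Since $T^*<\infty$, there are times $t\to T^*$ with $\|\rho(t)\|_\infty=\Lambda(t)\to\infty$. Lemma \ref{linf} with $\tau=1/(4\Lambda(t))$ gives $\Lambda(t)\le2K$ at these times. This contradiction proves that $T^*=\infty$.
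\end{proof}

\section{Concentration as $t\to\infty$ and its rate}\label{s:rate}

\begin{proof}[Proof of Theorem \ref{main2}]
The assertions are invariant under scaling and shifts of time. So we may assume that the hypotheses of Theorem \ref{apriori} hold. Then all the estimates of section \ref{s:apriori} are valid with arbitrary $t^\sharp$. For $t\ge T_0$, let $T$ be the dyadic number with $T\le t<2T$, and let $U_{\mu(t),z(t)}$ be the bubble of $\rho(t)$.

\step{1}{No second moment remains beyond the radius $\sqrt{s_T}$.}
Fix $t_1$. By \eqref{Z} and \eqref{err}, for large $t$,
\[
Z(t,s_T)\le Z(t_1,t-t_1)+C\epsilon_T+2\int_{t_1}^\infty G .
\]
As $t\to\infty$, the first term on the right tends to $0$ by dominated convergence, and $\epsilon_T\to0$. Letting $t_1\to\infty$ afterwards, we find $Z(t,s_T)\to0$. Hence $Q(t,s_T)\to M_\infty$.

\step{2}{The scale and the profile.}
By \eqref{c1} and \eqref{q},
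\[
8\pi\mu(t)^2\big(\ln s_T-\ln\mu(t)^2+O(1)\big)\to M_\infty .
\]
Now $\mu(t)\to0$ by \eqref{c2}, and $\ln s_T/\ln t\to1$. Therefore $8\pi\mu(t)^2\ln t\to M_\infty$, that is, $\mu(t)/\lambda(t)\to1$. By \eqref{c1}, also $|z(t)-\bar x(t)|/\lambda(t)\to0$, and
\begin{equation}\label{l1}
\|\rho(t)-U_{\mu(t),z(t)}\|_1\le t^{-1/3}\qquad\text{for large }t .
\end{equation}
This proves (a).

\step{3}{The maximal density.}
By (a), the mass of $\rho(t)$ in $B(\bar x(t),\theta\lambda(t))$ tends to $8\pi\theta^2/(1+\theta^2)$ for each $\theta>0$. Letting $\theta\to0$, we obtain $\liminf\lambda(t)^2\|\rho(t)\|_\infty\ge8$.

For the upper bound we use Lemma \ref{linf} with $\tau=t^{-1/6}/\Lambda(t)$ and $K=8/\mu(t-\tau)^2$, which is the maximum of the bubble of $\rho(t-\tau)$. By \eqref{l1} and step 2,
\[
\|\rho(t)\|_\infty\le\frac{8+o(1)}{\lambda(t)^2}+Ct^{-1/6}\Lambda(t).
\]
Taking the supremum over earlier times shows first that $\Lambda(t)=O(\ln t)$. The last term therefore tends to $0$, and (b) follows.

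\step{4}{The energy.}
The bound on $\F$ is contained in \eqref{vr}. Let $\psi_0\in L^2$ be divergence free with $\|\psi_0\|_2=1$, and put $\psi(\tau)=e^{(t-\tau)\Delta}\psi_0$. Then $\int_{t_1}^t\|\nabla\psi\|_2^2\le\frac12$ and
\[
\int\big(v(t)-e^{(t-t_1)\Delta}v(t_1)\big)\cdot\psi_0=\int_{t_1}^t\!\int\big((v\otimes v):\nabla\psi-\rho w\cdot(\psi-\bar\psi)\big)\,dx\,d\tau .
\]
By Ladyzhenskaya's inequality and Lemma \ref{vel}, the inner integral is bounded by $C(\|\nabla v\|_2+\D^{1/2})\|\nabla\psi\|_2$. Since $e^{(t-t_1)\Delta}v(t_1)\to0$ in $L^2$, we get
\[
\limsup_{t\to\infty}\|v(t)\|_2^2\le C\int_{t_1}^\infty\big(\|\nabla v\|_2^2+\D\big)\,d\tau .
\]
By \eqref{energy}, the right hand side tends to $0$ as $t_1\to\infty$. This proves (c).
\end{proof}

\section{Appendix}

Here we prove the two stability inequalities of section \ref{s:prelim}. The first proof is the duality argument of Carlen \cite{C}, arranged so as to keep the relative entropy in place of the $L^1$ distance. It rests on the theorem of Gui and Moradifam \cite{GuM}: if $d\varsigma$ is the uniform probability measure on $S^2$, $\varphi\in H^1(S^2)$, and the measure $e^\varphi d\varsigma$ has barycenter $0$ in $\R^3$, then
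\begin{equation}\label{gm}
\ln\int_{S^2}e^\varphi\,d\varsigma-\int_{S^2}\varphi\,d\varsigma\le\frac18\int_{S^2}|\nabla\varphi|^2\,d\varsigma .
\end{equation}

\begin{proof}[Proof of Lemma \ref{hls}]
Let $c$ and $c_U$ be the potentials of $\rho$ and $U$, and put $\varphi=c-c_U$. The density $\rho-U$ is bounded, has zero integral and has a finite first moment. Hence $\varphi$ is bounded and $\|\nabla\varphi\|_2^2=\int\varphi(\rho-U)$. Since $\ln U-c_U$ is constant, expanding $\F$ around $U$ gives
\begin{equation}\label{id}
\F(\rho)=\HH(\rho|U)-\tfrac12\|\nabla\varphi\|_2^2 .
\end{equation}
This proves the first assertion.

The finite measure $e^\varphi U\,dx$ is a multiple of $e^c\,dx$, which does not depend on $U$. By Hersch's lemma \cite{He}, a finite measure on $S^2$ without atoms has barycenter $0$ after a M\"obius transformation. Up to a rotation of $S^2$, such a transformation is a translation and dilation of the plane. So we can choose $U$ such that \eqref{gm} applies to $\varphi$, under the stereographic projection which maps $U\,dx/8\pi$ to $d\varsigma$. This gives
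\[
8\pi\ln\int e^\varphi\frac U{8\pi}\le\int U\varphi+\frac14\|\nabla\varphi\|_2^2 .
\]
By Jensen's inequality,
\[
\HH(\rho|U)\ge\int\rho\varphi-8\pi\ln\int e^\varphi\frac U{8\pi}\ge\frac34\|\nabla\varphi\|_2^2 .
\]
Inserting this in \eqref{id}, we obtain $\F(\rho)\ge\frac13\HH(\rho|U)$.
\end{proof}

The second proof uses Bakry's lifting to $\R^4$, as in Carlen and Figalli \cite{CF}. Let $S$ be the best constant in $\|\nabla F\|_2^2\ge S\|F\|_4^2$ on $\R^4$. The theorem of Bianchi and Egnell \cite{BE} states that for every $F\in\dot H^1(\R^4)$ there is a function $W(X)=\alpha(\mu^2+|X-X_0|^2)^{-1}$, with $\alpha\in\R$ and $\mu>0$, such that
\[
\|\nabla(F-W)\|_2^2\le C\big(\|\nabla F\|_2^2-S\|F\|_4^2\big).
\]

\begin{proof}[Proof of Lemma \ref{gns}]
Let $\Theta=1-\pi b/(mA)\in[0,1]$. The statement is invariant under multiplication and dilation of $f$, so we may assume that $m=\pi$ and $A=\pi/2$. For $(x,x')\in\R^2\times\R^2$ put $F(x,x')=f(x)^2/(1+|x'|^2f(x)^2)$. Integration in $x'$ gives
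\[
\int|\nabla_xF|^2dx'=\frac{4\pi}3|\nabla f|^2,\qquad\int|\nabla_{x'}F|^2dx'=\frac{2\pi}3f^4,\qquad\int F^4dx'=\frac\pi3f^6 .
\]
Thus $\|\nabla F\|_2^2=4\pi^2/3$ and $\|F\|_4^4=\pi^2(1-\Theta)/6$. As $S=8\pi/\sqrt6$, the Sobolev deficit of $F$ equals $\frac{4\pi^2}3(1-\sqrt{1-\Theta})\le C\Theta$. Let $W$ be as above, with $X_0=(z,z')$. For each $x$,
\[
\|\nabla_{x'}F(x,\cdot)\|_2=\sqrt{\tfrac{2\pi}3}\,f(x)^2,\qquad\|\nabla_{x'}W(x,\cdot)\|_2=\sqrt{\tfrac{2\pi}3}\,\frac{|\alpha|}{\mu^2+|x-z|^2}.
\]
We apply the triangle inequality in $L^2(dx')$ and integrate in $x$. This gives $\|f^2-\alpha'\sqrt{U_{\mu,z}}\|_2^2\le C\Theta$ for some $\alpha'\ge0$. Changing $\alpha'$ so that the two functions have the same $L^2$ norm at most doubles their distance, and the lemma follows.
\end{proof}

\end{document}
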